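\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Halt}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\title{The Rank of a Morphic Sequence Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rank} of an infinite word is the least number of finite words from which it can be built by concatenation. We show that the rank of a morphic word is not computable: for some fixed $d$, it is undecidable whether a morphic word over $d$ letters has rank $d-1$, even if the word is recurrent and has linear subword complexity. Deciding rank two is already at least as hard as the Skolem problem. For uniformly recurrent morphic words, in contrast, we show that the rank is computable.
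\end{abstract}

\section{Introduction}

This paper is about morphic sequences, the infinite words obtained by iterating a morphism and then applying a letter-to-letter map. They include the $k$-automatic sequences, as well as the Fibonacci word and the characteristic sequence of the squares. A general reference is \cite{AS}.

For a finite set $U$ of nonempty words, let $U^\omega$ be the set of infinite products of words of $U$. The \emph{rank} of an infinite word $\bf x$ is the least size of a set $U$ with ${\bf x}\in U^\omega$. Equivalently, it is the least number of letters in a word having $\bf x$ as a morphic image. Similarly, the rank of a finite set $Z$ of words is the least size of a set $V$ with $Z\subseteq V^*$.

A word has rank one when it is periodic, and it has a suffix of rank one when it is ultimately periodic. Ultimate periodicity was shown to be decidable by Honkala \cite{Honkala} for automatic words, by Harju and Linna \cite{HL} and Pansiot \cite{Pansiot} for pure morphic words, and by Durand \cite{DurandPer} and Mitrofanov \cite{Mitrofanov} for all morphic words. Bell and Shallit \cite{BS} took the next step by proving that one can decide whether an automatic word has rank two. They left higher ranks and suffixes aside, and pointed to a kinship between rank and undecidable tiling problems.

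There are reasons to expect the rank of a morphic word to be computable. For a given set $U$, one can decide whether ${\bf x}\in U^\omega$, because the monadic second-order theory of a morphic word is decidable \cite{CT}. The rank of a finite set of words is also computable, although the problem is NP-hard \cite{Neraud}. Our main result shows that this expectation is false. Let $\Halt\subseteq\N$ denote the halting set.

\begin{thm}\label{thm:main}
There is an integer $d$ for which it is undecidable whether a morphic word over $d$ letters has rank $d-1$. More precisely, from $h\in\N$ one can compute a recurrent morphic word ${\bf x}_h$ over $d$ letters, of linear subword complexity, such that
\[
\rank({\bf x}_h)=\begin{cases} d-1, & \text{if } h\in\Halt;\\ d, & \text{if } h\notin\Halt,\end{cases}
\]
and no suffix of ${\bf x}_h$ has smaller rank than ${\bf x}_h$.
\end{thm}

Thus one cannot decide whether a morphic word is a morphic image of a word over fewer letters, and one cannot compute the least rank of a suffix. In view of \cite{CT}, there is also no computable bound on the lengths of the words needed in a smallest set $U$.

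Our value of $d$ is large, but an obstacle appears at rank two. The \emph{Skolem problem} asks whether a given integer linear recurrence sequence has a zero term. Its decidability is a long-standing question \cite{OW}.

\begin{thm}\label{thm:skolem}
The Skolem problem reduces to the problem of deciding whether a morphic word over three letters has rank two.
\end{thm}

If recurrence is strengthened to uniform recurrence, then every rank becomes decidable.

\begin{thm}\label{thm:ur}
There is an algorithm that, given a uniformly recurrent morphic word $\bf x$, computes the rank of $\bf x$ and the least rank of a suffix of $\bf x$.
\end{thm}

This covers the fixed points of all primitive morphisms, and it settles the questions of \cite{BS} for uniformly recurrent automatic words. We do not treat other automatic words here. We do not know the least possible $d$ in Theorem~\ref{thm:main}, or whether that theorem holds for pure morphic words.

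The main ingredient of Theorem~\ref{thm:main} is the following result. It says that the rank of a single morphic word can express a minimum over any number of independent integer parameters. ($\N$-rational sequences are defined in \S2.)

\begin{thm}\label{thm:transfer}
Let $\Gamma$ be an alphabet containing $a$ and $b$. For $1\le l\le t$, let
\[
z_l(n)=\alpha_l\,(ab)^{f_l(n)}\beta_l ,
\]
where $\alpha_l,\beta_l\in\Gamma^*$ and $f_l$ is a positive $\N$-rational sequence. Put $R=6(t+1)|\Gamma|+1$. Then one can construct a recurrent morphic word $\bf x$ over $R+|\Gamma|$ letters with $\rank({\bf x})=R+\rho$, where
\begin{equation}\label{eq:rho}
\rho=\min_{n_1,\ldots,n_t\ge 0}\rank\{ab,\,z_1(n_1),\ldots,z_t(n_t)\}.
\end{equation}
No suffix of $\bf x$ has smaller rank.
\end{thm}

The paper is arranged as follows. We fix notation in \S2. In \S3 we use Hilbert's tenth problem to show that $\rho$ is not computable. In \S4 we prove the combinatorial lemmas behind Theorem~\ref{thm:transfer}, and in \S5 we prove that theorem and Theorem~\ref{thm:main}. Theorems~\ref{thm:skolem} and~\ref{thm:ur} are proved in \S6 and \S7.

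\section{Notation and definitions}

Positions in a word are numbered from $0$, and ${\bf x}[m..n)$ is the factor occupying positions $m,\ldots,n-1$. We write $|w|_a$ for the number of occurrences of the letter $a$ in $w$. The vector of these numbers is the \emph{Parikh vector} of $w$.

An infinite word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each does so with bounded gaps. It has \emph{linear subword complexity} if it has $O(n)$ factors of length $n$.

If a morphism $\sigma$ satisfies $\sigma(e)=ew$ for a letter $e$, and $|\sigma^n(e)|\to\infty$, then the words $\sigma^n(e)$ converge to a \emph{pure morphic} word $\sigma^\omega(e)$. A \emph{morphic} word is the image of such a word under a letter-to-letter map, and it is given to an algorithm by these finite data. By a theorem of Cobham, $\tau(\sigma^\omega(e))$ is morphic for every morphism $\tau$, provided that it is infinite \cite[Chapter~7]{AS}. The conversion is effective; see \cite{DurandPer}.

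A sequence $f$ is \emph{$\N$-rational} if $f(n)=\lambda M^n\mu$ for a row vector $\lambda$, a square matrix $M$, and a column vector $\mu$ with entries in $\N$. These sequences are closed under addition, and include $k^n$ and all polynomials with coefficients in $\N$. Every integer linear recurrence sequence is, effectively, a difference of two of them \cite{SS}. Given such an $f$ and a word $v$, there are a word $w$ and morphisms $\sigma,\tau$, defined on a new alphabet, such that
\begin{equation}\label{eq:counter}
\tau(\sigma^n(w))=v^{f(n)}\qquad(n\ge0).
\end{equation}
Indeed, let $w$ have Parikh vector $\lambda$, let the Parikh vector of $\sigma(i)$ be row $i$ of $M$, and let $\tau(i)=v^{\mu_i}$.

We also use the \emph{defect theorem}: if a finite set $Z$ of nonempty words satisfies a nontrivial relation, then $\rank Z\le |Z|-1$ \cite[Chapter~1]{Lothaire}.

\section{Sum systems}

Derksen and Masser \cite{DM} proved that, in characteristic zero, it is undecidable whether a sum of linear recurrence sequences with independent indices can vanish. We need a statement of the same kind for a different form of equation. Fix an integer $k\ge6$, whose value will be chosen in \S5. For a sequence $f$, write $\langle f\rangle=\{f(n):n\ge0\}$.

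\begin{defn}
A \emph{sum system} consists of finitely many \emph{left unknowns} $x_0,x_1,\ldots$, finitely many \emph{right unknowns} $y_1,y_2,\ldots$, and finitely many constraints
\[
x_i+y_j\in\langle f\rangle .
\]
Each $f$ has the form $f(n)=\gamma k^n+g(n)$, with $\gamma$ a positive integer and $g\in\N[n]$. The system is \emph{connected} if the graph on the unknowns that has an edge $x_iy_j$ for each constraint is connected.
\end{defn}

For $g\in\N[n]$, let $G_g(x,x',x'')$ denote the condition
\[
x'\ge x\quad\text{and}\quad x''-x=g(x'-x).
\]

\begin{lemma}\label{lem:graph}
Let $g\in\N[n]$, and let $E(n)=k^{n+m}$, with $m$ so large that $E(n)>2(g(n)+n+1)$ for all $n\ge 0$. Consider the constraints
\begin{align*}
x+y&\in\langle E(n)\rangle, & x+y'&\in\langle 2E(n)\rangle,\\
w+y&\in\langle 3E(n)\rangle, & w+y'&\in\langle 4E(n)\rangle,\\
x'+y&\in\langle E(n)+n\rangle, & x'+y'&\in\langle 2E(n)+n\rangle,\\
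x''+y&\in\langle E(n)+g(n)\rangle, & x''+y'&\in\langle 2E(n)+g(n)\rangle .
\end{align*}
Every integer solution satisfies $G_g(x,x',x'')$. Conversely, if $x,x',x''\in\N$ satisfy $G_g(x,x',x'')$ and $x\le x'-x+1$, then the constraints hold for some $w,y,y'\in\N$.
\end{lemma}

\begin{proof}
Let the sums in the first two rows be $E(n)$, $2E(n_2)$, $3E(n_3)$, and $4E(n_4)$. Then
\[
E(n)+4E(n_4)=2E(n_2)+3E(n_3).
\]
In base $k$, the nonzero digits on the left are $1$ and $4$, or a single $5$. On the right they are $2$ and $3$, or a single $5$. Hence the four indices are equal, and $y'-y=E(n)$.

Now write $x''+y=E(i)+g(i)$ and $x''+y'=2E(j)+g(j)$, so that
\[
2E(j)+g(j)=E(n)+E(i)+g(i).
\]
The left side has leading digit $2$. If $i\ne n$, then the right side has leading digit $1$. So $i=n$ and $x''-x=g(n)$. The same argument, applied to the third row, gives $x'-x=n$.

For the converse, put $n=x'-x$ and take $y=E(n)-x$, $y'=2E(n)-x$, and $w=x+2E(n)$.
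\end{proof}

\begin{prop}\label{prop:sum}
From $h\in\N$ one can compute a connected sum system, whose numbers of unknowns and constraints do not depend on $h$, with the following properties.
\begin{itemize}
\item[(a)] If $h\in\Halt$, then the system has a solution in $\N$ with $x_0=1$.
\item[(b)] If the system has a solution in $\Z$, then $h\in\Halt$.
\end{itemize}
\end{prop}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is a fixed polynomial equation with parameter $h$ that is solvable in $\N$ exactly when $h\in\Halt$. Using new variables and the identity $(s+t)^2=s^2+t^2+2st$, we turn it into a fixed system of equations of the forms
\[
t_i=\gamma\quad(\gamma\in\{0,1,h\}),\qquad t_j=t_i^2,\qquad t_i+t_j=t_l
\]
in variables $t_1,t_2,\ldots\in\N$.

We express these equations by conditions $G_g$ on left unknowns, representing $t_i$ as $x_i-x_0$. The conditions $G_g$ are invariant under translation, so in describing them we may take $x_0=0$ and $x_i=t_i$. For each $i$ impose $G_n(0,t_i,t_i)$, which says that $t_i\ge0$. Express $t_i=\gamma$ by $G_\gamma(0,0,t_i)$, and $t_j=t_i^2$ by $G_{n^2}(0,t_i,t_j)$. For an equation $t_i+t_j=t_l$, introduce left unknowns $s_1,\ldots,s_4$ and impose
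\[
G_{2n}(0,t_l,s_1),\quad G_{6n}(0,t_l,s_2),\quad G_{2n}(0,t_j,s_3),\quad
G_{2n}(t_i,s_1,s_4),\quad G_{2n}(s_3,s_4,s_2).
\]
The first four conditions give $s_1=2t_l$, $s_2=6t_l$, $s_3=2t_j$, and $s_4=4t_l-t_i$. The fifth gives $s_2=2s_4-s_3$, which is the equation $t_i+t_j=t_l$. Conversely, if this equation holds, then these values satisfy all five conditions.

In the solution just described, the second argument of every condition is at least twice the first. After adding $1$ to every unknown, we therefore have $x_0=1$, and $x\le x'-x+1$ in every condition $G_g(x,x',x'')$.

Finally, replace each condition by the constraints of Lemma~\ref{lem:graph}, with a new left unknown $w$ and new right unknowns $y,y'$. That lemma gives (a) and (b). The system is connected, since each $s_i$ shares a condition with some $t_j$, and each $t_j$ shares one with $x_0$.
\end{proof}

We now pass from numbers to words. Given a connected sum system with $\nu$ unknowns, let $\Gamma$ consist of $a$, $b$, a letter $c_i$ for each $x_i$, and a letter $c'_j$ for each $y_j$. Let $z_1,\ldots,z_t$ be the sequence $c_0(ab)^{k^n}a$ together with the sequences
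\[
c_i\,(ab)^{f(n)}a\,c'_j ,
\]
one for each constraint $x_i+y_j\in\langle f\rangle$. Define $\rho$ by \eqref{eq:rho}.

\begin{prop}\label{prop:words}
We have $\rho\in\{\nu+1,\nu+2\}$. If the system has a solution in $\N$ with $x_0=1$, then $\rho=\nu+1$. If $\rho=\nu+1$, then the system has a solution in $\Z$.
\end{prop}

\begin{proof}
Clearly $\rho\le|\Gamma|=\nu+2$. Given a solution in $\N$ with $x_0=1$, the words
\[
ab,\qquad c_i(ab)^{x_i}a,\qquad (ba)^{y_j}c'_j
\]
show that $\rho\le\nu+1$, because $c_i(ab)^{x_i}a\cdot(ba)^{y_j}c'_j=c_i(ab)^{x_i+y_j}a\,c'_j$.

Now suppose that $V^*$ contains $ab,z_1(n_1),\ldots,z_t(n_t)$. For a word $w$, let $[w]\in\Z^\nu$ count its letters other than $a$ and $b$. The vectors $[z_l(n_l)]$ are $[c_0]$ and the vectors $[c_i]+[c'_j]$ coming from the constraints. By connectedness they generate $\Z^\nu$, and hence so do the vectors $[v]$ for $v\in V$. Since $ab\in V^*$, some $v\in V$ has $[v]=0$. Thus $|V|\ge\nu+1$.

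Suppose that $|V|=\nu+1$. Then exactly one word of $V$ has $[v]=0$, and it must be $ab$. The vectors of the other words form a basis of $\Z^\nu$. So there are linear forms $\xi,\eta\colon\Z^\nu\to\Z$ with
\[
\xi[v]=|v|_b,\qquad \eta[v]=|v|_a-|v|_b\qquad(v\in V\setminus\{ab\}).
\]
The second identity also holds for $ab$, and hence on all of $V^*$. It follows that $\eta[c_0]=1$, and that $\eta[c_i]+\eta[c'_j]=1$ for each constraint. By connectedness, $\eta[c_i]=1$ for all $i$.

Consider a factorization over $V$ of $z_l(n_l)=c_i(ab)^{f(n_l)}a\,c'_j$. If it used the word $ab$, then the preceding part would be a word $c_i(ab)^m\in V^*$, giving $\eta[c_i]=0$. So it does not use $ab$, and therefore $\xi[c_i]+\xi[c'_j]=f(n_l)$. Thus $x_i=\xi[c_i]$, $y_j=\xi[c'_j]$ is an integer solution.
\end{proof}

\section{Combinatorial lemmas}

Given a sequence of words $z(n)$, we build words that have a hierarchy of levels, with $z(n)$ inserted at level $n$. We show that every level yields an economical factorization. We then show that every equally economical factorization selects some level $n$ and writes $z(n)$ as a product of its factors.

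Let $\Delta=\{A,B,P,P',Q,Q'\}$. We call $P,P'$ \emph{openers} and $Q,Q'$ \emph{closers}. A \emph{segment of size $m\ge1$} is a word $pA^mB^mq$, where $p$ is an opener and $q$ is a closer. Its \emph{runs} are $A^m$ and $B^m$. A nonempty product of segments is \emph{admissible} if it does not contain $Q'P'$. Consecutive segments of an admissible word therefore meet in one of the \emph{joints} $QP$, $QP'$, $Q'P$.

\begin{notn}\label{notn:phi}
We fix a morphism $\varphi\colon\Delta^*\to\Delta^*$ such that
\begin{itemize}
\item each $\varphi(e)$ is an admissible product of $4000$ segments, and the $24000$ segments used all have different sizes;
\item the joints of each $\varphi(e)$ run cyclically through $QP$, $QP'$, $Q'P$;
\item $\varphi(e)$ begins with $P'$ if $e\in\{A,P'\}$, and with $P$ otherwise;
\item $\varphi(e)$ ends with $Q'$ if $e\in\{B,Q'\}$, and with $Q$ otherwise.
\end{itemize}
\end{notn}

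Ten pairs of adjacent letters can occur in an admissible word. For each such pair $ee'$, the following table gives the joint in which $\varphi(e)$ meets $\varphi(e')$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
ee' & AB,\ QP & PA,\ P'A,\ AA,\ QP' & BB,\ BQ,\ BQ',\ Q'P\\ \hline
\text{joint} & QP & QP' & Q'P
\end{array}
\end{equation}
In particular, $\varphi$ preserves admissibility. We call $AB$ and $QP$ the \emph{gap pairs}.

The \emph{markers} of $\varphi(e)$ are the words $pA^mB$ and $AB^mq$, for each segment $pA^mB^mq$ of $\varphi(e)$. Since the sizes are distinct, a marker of $\varphi(e)$ occurs in a word $\varphi(y)$ once in the image of each letter $e$ of $y$, and nowhere else. The \emph{cuts} of a factorization are the boundaries of its factors. An occurrence of a marker is \emph{broken} if there is a cut between two of its letters.

\begin{lemma}\label{lem:dichotomy}
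Let $y\in\Delta^+$ and $\varphi(y)=w_1\cdots w_s$, where the $w_i$ are nonempty and the set $S=\{w_1,\ldots,w_s\}$ has at most six elements. Then one of the following holds.
\begin{itemize}
\item[(i)] For every $e\in\Delta$, some marker of $\varphi(e)$ has no broken occurrence.
\item[(ii)] We have $|S|=6$, and there is an $i$ with $w_{i-1}=w_i\in A^+$ and $w_{i+1}=w_{i+2}\in B^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails for the letter $e$. Call a marker \emph{leading} if it is the leftmost marker contained in some word of $S$. There are at most six leading markers. Since $3994/7>570$, the word $\varphi(e)$ has a stretch of $570$ consecutive segments with no leading marker.

Choose a copy of $\varphi(e)$ in $\varphi(y)$ in which the first marker of this stretch is broken. We claim that, in this copy, all markers of the stretch are broken. Otherwise some unbroken marker of the stretch comes next after a broken one. It then lies in a factor $w_i$ that does not contain the preceding marker. So it is the leftmost marker of $w_i$, a contradiction.

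Say that a cut \emph{belongs} to a run if it lies inside the run or at one of its two ends. By the claim, at least one cut belongs to each run of the stretch. Suppose that at most two cuts belong to such a run $A^m$. Then $m=m_1+m_2+m_3$, where $m_1$ is the number of trailing $A$'s of a word of $S$, the number $m_2$ is zero or the length of a word of $S$, and $m_3$ is the number of initial $A$'s of a word of $S$. This allows at most $6\cdot7\cdot6=252$ values of $m$. The same holds for the runs $B^m$. As $570>2\cdot252$, some segment of the stretch has at least three cuts belonging to each of its runs. Fix such a segment. It shows that $S$ contains a word of $A^+$ and a word of $B^+$.

Let $L$ be the rational span of the Parikh vectors of the words of $S$. It contains the vector of every factor lying between two cuts, and it contains the vectors of $A$ and $B$. Each joint of the stretch lies between a cut belonging to the preceding run and a cut belonging to the following run. Hence $L$ contains the vectors of $QP$, $QP'$, and $Q'P$. These five vectors are independent, and each counts as many openers as closers. A prefix of $\varphi(y)$ ending at a cut that belongs to a run has one more opener than closers. Thus $\dim L=6$.

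It follows that $|S|=6$ and that the Parikh vectors of the words of $S$ are independent. So $S$ has only two words in $\{A,B\}^+$, one in $A^+$ and one in $B^+$. In our fixed segment, consider the factor from the first cut belonging to the $A$-run to the last cut belonging to the $B$-run. It is factored into at least two copies of the first of these words, followed by at least two copies of the second. This gives (ii).
\end{proof}

\begin{notn}\label{notn:blocks}
Let $\Gamma$ be an alphabet disjoint from $\Delta$, and let $z(n)=\alpha(ab)^{f(n)}\beta$ be a sequence of nonempty words over $\Gamma$. For $e\in\Delta$, put $W_0(e)=e$. Obtain $W_{n+1}(e)$ from $\varphi(e)$ by inserting $z(n)$ in the middle of every gap pair and replacing every letter $e'\in\Delta$ by $W_n(e')$. Each $W_n(e)$ begins and ends with a letter of $\Delta$.
\end{notn}

\begin{lemma}\label{lem:structure}
Let $0\le n\le N$. Then $W_N(P)$ is obtained from $\varphi^{N-n}(P)$ by inserting $z(n)$ in every pair $AB$, inserting some word $z(m)$ with $m\ge n$ in every pair $QP$, and replacing every letter $e\in\Delta$ by $W_n(e)$.
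\end{lemma}

\begin{proof}
This is clear for $n=N$. To pass from $n+1$ to $n$, expand each $W_{n+1}(e)$ by its definition. The gap pairs inside a word $\varphi(e)$ receive $z(n)$. By \eqref{eq:table}, adjacent words $\varphi(e)$ and $\varphi(e')$ meet in $QP$ exactly when $ee'$ is a gap pair, that is, exactly when some $z(m)$ had already been inserted there. Otherwise they meet in $QP'$ or $Q'P$.
\end{proof}

We call the words $W_n(e)$ in this decomposition the \emph{blocks of level $n$} of $W_N(P)$.

\begin{prop}\label{prop:upper}
If $n<N$, then $\beta\,W_N(P)\,\alpha$ is a product of copies of $ab$, $z(n)$, and the six words
\[
W_n(A),\quad W_n(B),\quad W_n(Q)W_n(P'),\quad W_n(Q')W_n(P),\quad W_n(Q)\alpha,\quad \beta W_n(P).
\]
\end{prop}

\begin{proof}
The word $\varphi^{N-n}(P)$ is admissible, begins with $P$, and ends with $Q$. Apply Lemma~\ref{lem:structure}. The runs contribute copies of $W_n(A)$, $z(n)$, and $W_n(B)$. The joints $QP'$ and $Q'P$ contribute the third and fourth words of the list. A joint $QP$ contributes $W_n(Q)\alpha\cdot(ab)^{f(m)}\cdot\beta W_n(P)$ for some $m$. The two ends contribute $\beta W_n(P)$ and $W_n(Q)\alpha$.
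\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $u_1\cdots u_s\in\Gamma^*\,W_N(P)\,\Gamma^*$, where $0<|u_i|<2^N$ for all $i$. Let $U=\{u_1,\ldots,u_s\}$. Then at least six words of $U$ contain a letter of $\Delta$. If exactly six do, then $z(n)\in(U\cap\Gamma^+)^*$ for some $n$.
\end{prop}

\begin{proof}
We may assume that at most six words of $U$ contain a letter of $\Delta$. For $0\le n\le N$, a \emph{labelling of level $n$} consists of
\begin{itemize}
\item a position in each of the six words $W_n(e)$, called its \emph{anchor}, that carries a letter of $\Delta$;
\item for each $u\in U$, an assignment of labels from $\Delta$ to at most $2^{-n}|u|$ positions of $u$.
\end{itemize}
We require that the labelled positions of the product $u_1\cdots u_s$ be exactly the anchors of the blocks of level $n$, and that the anchor of a block $W_n(e)$ have label $e$.

There is a labelling of level $0$, in which each letter of $\Delta$ is its own label. There is none of level $N$, because $2^{-N}|u|<1$ for all $u\in U$. So we can choose $n<N$ such that there is a labelling of level $n$, but none of level $n+1$. Fix one of level $n$, and let $\pi(u)$ be the word formed by the labels of $u$. Then
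\[
\pi(u_1)\cdots\pi(u_s)=\varphi(y),\qquad\text{where } y=\varphi^{N-n-1}(P).
\]
If $\pi(u)$ is nonempty, then $u$ contains a letter of $\Delta$. Hence Lemma~\ref{lem:dichotomy} applies to the nonempty factors of this product.

\medskip
\noindent{\bf Case I:} Alternative (i) holds.

For each $e$, choose a marker $\mu_e$ of $\varphi(e)$ with no broken occurrence. The first letter of $\mu_e$ corresponds to a block of level $n$ inside $W_{n+1}(e)$. Take the anchor of this block as the anchor of $W_{n+1}(e)$. For each occurrence of a word $\mu_e$ in $\pi(u)$, give the new label $e$ to the position of $u$ that corresponds to its first letter, and discard the old labels.

Every occurrence of $\mu_e$ in $\varphi(y)$ lies within a single $\pi(u_i)$. So the newly labelled positions are exactly the anchors of the blocks of level $n+1$, with the correct labels. The occurrences of the chosen markers are disjoint and have length at least two, so the number of labels in each $u$ is at least halved. We have obtained a labelling of level $n+1$, a contradiction.

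\medskip
\noindent{\bf Case II:} Alternative (ii) holds.

Now $\pi$ takes six different nonempty values. So exactly six words of $U$ contain a letter of $\Delta$, and their images under $\pi$ are distinct and nonempty. By (ii), the factorization $u_1\cdots u_s$ contains factors $u,u,v,v$, in this order and separated only by factors from $U\cap\Gamma^+$, with $\pi(u)\in A^+$ and $\pi(v)\in B^+$.

In both copies of $u$, the last labelled position is the anchor of a block $W_n(A)$. In the first copy, this block is followed by another block $W_n(A)$, and hence by a letter of $\Delta$. In the second copy it is followed by $z(n)$, and hence by a letter of $\Gamma$. The distance from the anchor to the end of the block is the same in both copies. Therefore $u$ does not extend beyond the end of this block. Symmetrically, $v$ does not begin before the block $W_n(B)$ that contains its first labelled position.

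Consequently, the word between the second $u$ and the first $v$ contains the copy of $z(n)$ that separates these two blocks. This word lies in $(U\cap\Gamma^+)^*$. The letters on either side of that copy of $z(n)$ lie in $\Delta$, so the word equals $z(n)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:transfer} and \ref{thm:main}}

From now on, let $k=1+\max_{e\in\Delta}|\varphi(e)|$.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Adjoin the sequence $z_0(n)=(ab)^{k^n}$, so that $f_0(n)=k^n$ and $\alpha_0,\beta_0$ are empty. We use $|\Gamma|$ copies of each sequence. Let $I=\{0,\ldots,t\}\times\{1,\ldots,|\Gamma|\}$, so that $R=6|I|+1$. For $\iota=(l,j)\in I$, take a new copy $\Delta_\iota$ of $\Delta$, let $W^\iota_n(e)$ be the words of Notation~\ref{notn:blocks} built from $\Delta_\iota$ and $z_l$, and put $\alpha_\iota=\alpha_l$ and $\beta_\iota=\beta_l$. With one more new letter $\#$, define
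\[
Y_n=(ab)^{k^n}\prod_{\iota\in I}\Bigl(\beta_\iota\,W^\iota_n(P)\,\alpha_\iota\,(ab)^{k^n}\Bigr),
\qquad X_0=\#,\qquad X_{n+1}=X_nY_nX_n .
\]
Let ${\bf x}=\lim X_n$. This is a recurrent word over $R+|\Gamma|$ letters. For every $M$, it is a product in which copies of $X_M$ alternate with words $Y_N$, where $N\ge M$.

\medskip
\noindent{\bf Step 1.} \emph{The word $\bf x$ is morphic.}

By \eqref{eq:counter}, there are words $w_0,\ldots,w_t$ over disjoint new alphabets, and morphisms $\sigma,\tau$ defined on these alphabets, with $\tau(\sigma^n(w_l))=(ab)^{f_l(n)}$. Let $\tau$ fix all other letters, and let $\sigma$ fix the letters of $\Gamma$. For $e\in\Delta_{(l,j)}$, let $\sigma(e)$ be $\varphi(e)$ with $\alpha_lw_l\beta_l$ inserted in each gap pair. By induction, $\tau(\sigma^n(e))=W_n^{(l,j)}(e)$. Finally, writing $P_\iota$ for the copy of $P$ in $\Delta_\iota$, let
\[
\sigma(\#)=\#\,w_0\prod_{\iota\in I}\bigl(\beta_\iota P_\iota\alpha_\iota w_0\bigr)\,\# .
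\]
Then $\tau(\sigma^n(\#))=X_n$, and so ${\bf x}=\tau(\sigma^\omega(\#))$.

\medskip
\noindent{\bf Step 2.} \emph{The rank of $\bf x$ is at most $R+\rho$.}

Choose $n_1,\ldots,n_t$ and a set $V$ of size $\rho$ such that $V^*$ contains $ab$ and all $z_l(n_l)$. Put $n_0=0$, and let $M>\max_l n_l$. Let $U$ consist of $X_M$, the words of $V$, and, for each $\iota=(l,j)$, the six words of Proposition~\ref{prop:upper} with $n=n_l$. Then $Y_N\in U^*$ for all $N\ge M$. Hence ${\bf x}\in U^\omega$, and $|U|\le R+\rho$.

\medskip
\noindent{\bf Step 3.} \emph{Every suffix of $\bf x$ has rank at least $R+\rho$.}

Suppose that a suffix lies in $U^\omega$, with $U$ finite. Let $V=U\cap\Gamma^+$, and let $U_\iota$ be the set of words of $U$ over $\Gamma\cup\Delta_\iota$ that contain a letter of $\Delta_\iota$. These sets are disjoint, and $U$ also has a word containing $\#$. Thus
\[
|U|\ge 1+|V|+\sum_{\iota\in I}|U_\iota|.
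\]
Choose $N$ such that all words of $U$ are shorter than $2^N$, and take an occurrence of $Y_N$ in the suffix. The factors that meet $W_N^\iota(P)$ do not extend beyond the neighbouring words $(ab)^{k^N}$, so Proposition~\ref{prop:lower} applies to them. It shows that $|U_\iota|\ge6$, and that if $|U_{(l,j)}|=6$, then $z_l(n)\in V^*$ for some $n$.

If there is an $l$ with $|U_{(l,j)}|\ge7$ for all $j$, then $|U|\ge R+|\Gamma|\ge R+\rho$. Otherwise $V^*$ contains words $z_0(n_0),\ldots,z_t(n_t)$. Since $z_0(n_0)$ is a power of $ab$, either $ab\in V$ or the set $V\cup\{ab\}$ satisfies a nontrivial relation. In both cases $V\cup\{ab\}$ has rank at most $|V|$, by the defect theorem. Hence $\rho\le|V|$, and again $|U|\ge R+\rho$.
\end{proof}

\begin{lemma}\label{lem:linear}
If $k^n\le f_l(n)=O(k^n)$ for all $l$, then the word $\bf x$ just constructed has linear subword complexity.
\end{lemma}

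\begin{proof}
Let $M_n$ be the greatest length of a block of level $n$. Then $M_{n+1}\le(k-1)M_n+O(k^n)$, so $M_n=O(k^n)$. Hence $|X_{n+1}|=2|X_n|+O(k^n)$, and $|X_n|=O(k^n)$. It therefore suffices to show that, for $n\ge1$, every factor of length at most $k^{n-1}$ occurs in $X_{n+2}$.

Write $\bf x$ as a product of copies of $X_{n+1}$ and words $Y_N$ with $N>n$, and decompose each $Y_N$ by Lemma~\ref{lem:structure}. This divides $\bf x$ into \emph{pieces} of three kinds: copies of $X_{n+1}$, blocks of level $n$, and powers $(ab)^m$ with $m\ge k^n$. Consecutive pieces are adjacent, or are separated by one word $\alpha_\iota$ or $\beta_\iota$. Each piece has length at least $k^{n-1}$, since a block of level $n$ contains some $z_l(n-1)$.

A factor of length at most $k^{n-1}$ thus lies within two consecutive pieces and the word between them. Since $\varphi(P)$ contains all ten pairs of \eqref{eq:table}, each such configuration occurs in $X_{n+2}=X_{n+1}Y_{n+1}X_{n+1}$, except possibly for the value of $m\ge k^n$. That value does not affect factors of this length.
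\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $h$, compute the sum system of Proposition~\ref{prop:sum}, and form $\Gamma$ and $z_1,\ldots,z_t$ as for Proposition~\ref{prop:words}. By these two propositions, $\rho=|\Gamma|-1$ if $h\in\Halt$, and $\rho=|\Gamma|$ otherwise. The numbers $t$ and $|\Gamma|$ do not depend on $h$, so neither does $d=R+|\Gamma|$. Let ${\bf x}_h$ be the word given by Theorem~\ref{thm:transfer}. It has the stated rank, no suffix of it has smaller rank, and it has linear subword complexity by Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of Theorem \ref{thm:skolem}}

\begin{proof}[Proof of Theorem \ref{thm:skolem}]
Write the given recurrence sequence as $f(n)-g(n)$, with $f$ and $g$ both $\N$-rational. After adding $n+1$ to both, we may assume that they are positive and unbounded. Define
\[
u_0=b,\qquad v_0=c,\qquad u_{n+1}=u_n\,a^{f(n)}\,v_n,\qquad v_{n+1}=u_n\,a^{g(n)}\,v_n,
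\]
and let ${\bf x}=\lim u_n$. To see that $\bf x$ is morphic, use \eqref{eq:counter} to find words $w,w'$ with $\tau(\sigma^n(w))=a^{f(n)}$ and $\tau(\sigma^n(w'))=a^{g(n)}$. Put $\sigma(b)=bwc$ and $\sigma(c)=bw'c$, and let $\tau$ fix $b$ and $c$. Then ${\bf x}=\tau(\sigma^\omega(b))$.

For each $n$, the word $\bf x$ consists of alternating copies of $u_{n+1}$ and $v_{n+1}$, separated by powers of $a$. Thus ${\bf x}=b\,a^{e_1}c\,a^{e_2}b\,a^{e_3}c\cdots$, where for odd $m$
\[
e_{2^nm}=\begin{cases} f(n), & \text{if } m\equiv1\pmod 4;\\ g(n), & \text{if } m\equiv3\pmod 4.\end{cases}
\]
The $e_i$ are unbounded, so $\bf x$ does not have rank one. If $f(n)=g(n)$ for some $n$, then $u_{n+1}=v_{n+1}$ and ${\bf x}\in\{a,u_{n+1}\}^\omega$, so $\bf x$ has rank two.

Conversely, suppose that ${\bf x}\in\{u,v\}^\omega$. As the $e_i$ are unbounded, one of these words, say $u$, is a power of $a$. The letters $b$ and $c$ alternate in $\bf x$, so the number of them in $v$ is positive and even. Write it as $2^{n+1}m$, with $m$ odd. Comparing the middles of the first two copies of $v$ gives $e_{2^nm}=e_{2^n\cdot3m}$. Since $m\not\equiv3m\pmod4$, we get $f(n)=g(n)$.
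\end{proof}

\section{Proof of Theorem \ref{thm:ur}}

Let $\bf z$ be uniformly recurrent, and let $u$ be a nonempty prefix of $\bf z$. Cutting $\bf z$ just before each occurrence of $u$ divides it into \emph{return words}, of which finitely many are distinct. Numbering them in order of first appearance gives ${\bf z}=\psi({\bf y})$, where $\bf y$ is the \emph{derived word}. We call $\psi$ the \emph{return coding} defined by $u$. It is injective on words, and a return coding of $\bf z$ composed with one of $\bf y$ is again a return coding of $\bf z$ \cite{Durand98}. We use the following results of Durand \cite{DurandUR}; see also \cite[\S3]{DL}.

\begin{thm}[Durand]\label{thm:durand}
Given a uniformly recurrent morphic word $\bf x$ that is not periodic, one can compute
\begin{itemize}
\item[(a)] an integer $K$ such that, for all $n$, every factor of $\bf x$ of length $n$ occurs in every factor of length $Kn$;
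\item[(b)] return codings $\theta$ and $\sigma$, each mapping every letter to a word of length at least two, such that ${\bf x}=\theta({\bf y})$ and ${\bf y}=\sigma({\bf y})$ for some word $\bf y$.
\end{itemize}
\end{thm}

For (b), Durand computes a presentation of each derived word of $\bf x$, and shows that only finitely many presentations arise. Deriving repeatedly until one recurs gives $\theta$ and $\sigma$. The condition on lengths is met by passing to $\theta\sigma^j$ and $\sigma^j$ for large $j$.

Fix $\bf x$ and these data. The first lemma is an analogue, for every rank, of \cite[Lemma~5.6]{BS}. Its proof uses a word whose image in an automaton is as small as possible, a standard device in the theory of codes (see, e.g., \cite{BDPRR}).

\begin{lemma}\label{lem:D}
Let $r\ge1$, $C=(2K)^{rK+1}$, and $D=C^r$. A suffix of $\bf x$ has rank at most $r$ if and only if it begins with a product of $D$ nonempty words, at most $r$ of which are distinct.
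\end{lemma}

\begin{proof}
Only one direction needs proof. Suppose that the suffix begins with a product of at least $D$ words from a set $U$ with $|U|\le r$. If $U$ contains distinct words $u$ and $uv$, we may replace $uv$ by $v$. So we may assume that no word of $U$ is a prefix of another.

We claim that some stretch of consecutive terms of the product has total length at least $C\ell$, where $\ell$ is the length of the longest term of the stretch. If a longest term of the product is used at least $C$ times, take the whole product. Otherwise some $C^{r-1}$ consecutive terms avoid that word, and the claim follows by induction on $r$. Let $V$ be the set of terms of such a stretch. It suffices to show that the suffix of $\bf x$ that starts with this stretch lies in $V^\omega$.

Consider the partial deterministic automaton whose states are the proper prefixes of words of $V$. A letter $e$ sends the state $p$ to $pe$ if this is a state, and to the empty word if $pe\in V$. Let $I(w)$ be the set of states in which a path labelled $w$ can end. Extending $w$ on either side cannot increase $|I(w)|$.

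Two occurrences of a nonempty factor $v$ of $\bf x$ start more than $|v|/K$ apart. Otherwise $v$ would have a period $q\le|v|/K$ and would contain all factors of length $q$. There would then be at most $q$ such factors, and $\bf x$ would be periodic by the Morse--Hedlund theorem. Hence at most $K$ occurrences of $v$ cover any one position.

Now let $w$ be a factor of length $2\ell$. A path labelled $w$ reads the $\ell$th letter of $w$ as part of a word of $V$ that lies entirely within $w$. This word and its position determine the end of the path. So $|I(w)|\le rK$.

Put $L_j=2\ell(2K)^j$, and let $m_j$ be the least value of $|I(w)|$ over the factors $w$ of length $L_j$. Then $rK\ge m_0\ge m_1\ge\cdots\ge0$, so $m_j=m_{j+1}$ for some $j\le rK$. Choose a factor $w$ of length $L_j$ with $|I(w)|=m_j$. Let $v$ be any factor leading from the end of one occurrence of $w$ to the end of the next. Then $|wv|\le(K+1)L_j\le L_{j+1}$, so $|I(wv)|\ge m_{j+1}=|I(w)|$. Since $wv$ ends with $w$, we also have $I(wv)\subseteq I(w)$. Thus $v$ can be read from every state of $I(w)$, and it leads back into $I(w)$.

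Our stretch labels a path starting at the empty word. Its length is at least $C\ell\ge KL_j$, so it contains $w$. By the preceding paragraph, the path continues along all the rest of $\bf x$, as required.
\end{proof}

It remains to decide the condition in Lemma~\ref{lem:D}. We do this by desubstitution, in the spirit of Cassaigne's algorithm for patterns \cite{Cassaigne}.

Fix $D$, and let $H$ exceed by at least $4$ the lengths of the prefixes defining $\theta$ and $\sigma$. Let $c=(c_0,\ldots,c_D)$ be a tuple of positions in an infinite word $\bf z$. The \emph{points} of $c$ are the nonnegative integers $c_i+\delta$ with $|\delta|\le H$, each named by the pair $(i,\delta)$. The \emph{type} of $c$ records
\begin{itemize}
\item which pairs $(i,\delta)$ name points, and the letter of $\bf z$ at each point;
\item which inequalities $m\le n$ hold between points;
\item which equalities ${\bf z}[m..n)={\bf z}[m'..n')$ hold for points $m\le n$ and $m'\le n'$.
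\end{itemize}
There are finitely many types.

Let ${\bf z}=\psi({\bf y})$, where $\psi$ is $\theta$ or $\sigma$. Let $s(j)$ be the position where $\psi({\bf y}[j])$ begins. The \emph{parent} $p(n)$ of a position $n$ is the largest $j$ with $s(j)\le n$, and its \emph{offset} is $n-s(p(n))$. Put $p(c)=(p(c_0),\ldots,p(c_D))$.

\begin{lemma}\label{lem:types}
The type of $c$ in $\bf z$ is determined by the type of $p(c)$ in $\bf y$ and the offsets of $c_0,\ldots,c_D$.
\end{lemma}

\begin{proof}
Let $u$ be the prefix defining $\psi$, so that $u$ occurs in $\bf z$ exactly at the positions $s(j)$. If $n\ge0$ and $|n-c_i|\le H+|u|$, then
\[
|p(n)-p(c_i)|\le (H+|u|)/2+1\le H-1 .
\]
Thus $p(n)$ and $p(n)+1$ are points of $p(c)$. For each value of $n-c_i$ in this range, the given data therefore determine whether $n\ge0$. If so, they determine a name for the point $p(n)$, the offset of $n$, and the letter ${\bf z}[n]$. Positions are ordered first by parent and then by offset, so the order of the points of $c$ is determined too.

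Consider points $m\le n$ of $c$. Let $j\in\{p(m),p(m)+1\}$ be least with $s(j)\ge m$. Let $j'=p(n-|u|)$, or $j'=-1$ if $n<|u|$. The factor ${\bf z}[m..n)$ contains $u$ if and only if $j\le j'$, and the data determine whether this holds.

If $j>j'$, then the factor lies within the images of the letters of $\bf y$ at positions $\max(j',0),\ldots,p(n)$. These are all points of $p(c)$, so the data determine the factor itself. If $j\le j'$, then
\[
{\bf z}[m..n)={\bf z}[m..s(j))\cdot\psi\bigl({\bf y}[j..j')\bigr)\cdot{\bf z}[s(j')..n),
\]
and the data determine the two outer words. This decomposition is made at the first and last occurrences of $u$, so it depends only on the word ${\bf z}[m..n)$. Since $\psi$ is injective, two factors of this kind are equal exactly when their outer words agree and the corresponding factors of $\bf y$ agree. The last condition is recorded in the type of $p(c)$.
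\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ur}]
We can decide whether $\bf x$ is ultimately periodic \cite{DurandPer,Mitrofanov}. If so, then it is periodic, by uniform recurrence, and all its suffixes have rank one. Otherwise, compute the data of Theorem~\ref{thm:durand}. For each $r$ up to the size of the alphabet, take $D$ from Lemma~\ref{lem:D} and proceed as follows.

Let $T_j$ be the set of types in $\bf y$ of the tuples lying in the prefix $\sigma^j({\bf y}[0])$. These sets are computable and form an increasing chain, so we can find $J$ with $T_J=T_{J+1}$. We claim that $T_j=T_J$ for all $j\ge J$. Assume this for $j$, and let $c$ lie in $\sigma^{j+1}({\bf y}[0])$. Then $p(c)$ has the same type as some tuple lying in $\sigma^J({\bf y}[0])$. The tuple with these parents and with the offsets of $c$ lies in $\sigma^{J+1}({\bf y}[0])$, and it has the same type as $c$ by Lemma~\ref{lem:types}. So $T_{j+1}\subseteq T_{J+1}=T_J$, which proves the claim.

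The same argument, applied to $\theta$, shows that every type occurring in $\bf x$ is the type of a tuple lying in the prefix $\theta(\sigma^J({\bf y}[0]))$. We can therefore list all types occurring in $\bf x$. The type of $c$ tells us whether $c_0<\cdots<c_D$, whether at most $r$ of the words ${\bf x}[c_i..c_{i+1})$ are distinct, and whether $c_0=0$. By Lemma~\ref{lem:D}, this decides both whether $\bf x$ has rank at most $r$ and whether some suffix of $\bf x$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{BS} J. Bell and J. Shallit, Automatic sequences of rank two, \emph{RAIRO Theor. Inform. Appl.} {\bf 56} (2022), Article 7. Numbering as in arXiv:2108.05434.

\bibitem{BDPRR} J. Berstel, C. De Felice, D. Perrin, C. Reutenauer, and G. Rindone, Bifix codes and Sturmian words, \emph{J. Algebra} {\bf 369} (2012), 146--202.

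\bibitem{CT} O. Carton and W. Thomas, The monadic theory of morphic infinite words and generalizations, \emph{Inform. and Comput.} {\bf 176} (2002), 51--65.

\bibitem{Cassaigne} J. Cassaigne, An algorithm to test if a given circular HD0L-language avoids a pattern, in \emph{IFIP World Computer Congress '94}, Vol.~1, North-Holland, 1994, 459--464.

\bibitem{DM} H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing II, \emph{Indag. Math.} {\bf 26} (2015), 113--136.

\bibitem{Durand98} F. Durand, A characterization of substitutive sequences using return words, \emph{Discrete Math.} {\bf 179} (1998), 89--101.

\bibitem{DurandPer} F. Durand, Decidability of the HD0L ultimate periodicity problem, \emph{RAIRO Theor. Inform. Appl.} {\bf 47} (2013), 201--214.

\bibitem{DurandUR} F. Durand, Decidability of uniform recurrence of morphic sequences, \emph{Internat. J. Found. Comput. Sci.} {\bf 24} (2013), 123--146.

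\bibitem{DL} F. Durand and J. Leroy, Decidability of isomorphism and factorization between minimal substitution subshifts, \emph{Discrete Analysis} (2022), Paper No.~7.

\bibitem{HL} T. Harju and M. Linna, On the periodicity of morphisms on free monoids, \emph{RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 47--54.

\bibitem{Honkala} J. Honkala, A decision method for the recognizability of sets defined by number systems, \emph{RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 395--403.

\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mitrofanov} I. Mitrofanov, A proof for the decidability of HD0L ultimate periodicity, preprint, 2011, arXiv:1110.4780.

\bibitem{Neraud} J. N\'eraud, Elementariness of a finite set of words is co-NP-complete, \emph{RAIRO Inform. Th\'eor. Appl.} {\bf 24} (1990), 459--470.

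\bibitem{OW} J. Ouaknine and J. Worrell, Decision problems for linear recurrence sequences, in \emph{Reachability Problems}, Lecture Notes in Comput. Sci. {\bf 7550}, Springer, 2012, 21--28.

\bibitem{Pansiot} J.-J. Pansiot, Decidability of periodicity for infinite words, \emph{RAIRO Inform. Th\'eor. Appl.} {\bf 20} (1986), 43--46.

\bibitem{SS} A. Salomaa and M. Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

\end{thebibliography}

\end{document}
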